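\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\EM}{{\cal EM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dee}{{\rm d}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Pl\"ucker Coordinates and Monodromy on the Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davison, Dullin and Bolsinov showed that the geodesic flow on a
three-dimensional ellipsoid with equal middle semi-axes has monodromy, and
found its normal form. We give an elementary proof of their theorem. Each
regular fibre of the energy momentum map is parametrised by three explicit
angles, and the parametrisation is inverted by solving one quadratic equation.
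Two choices of the first angle cover all regular values. The Pl\"ucker relation
compares the two choices and gives the monodromy matrix. The bifurcation diagram
and the fibre over the isolated critical value come out of the same
calculation. No separation of variables, Abelian integrals or theory of
non-degenerate singularities is used.
\end{abstract}

\section{Introduction}

Geodesics on an ellipsoid have been studied through ellipsoidal coordinates
ever since Jacobi \cite{jacobi}. For distinct semi-axes the flow has the
commuting polynomial integrals of Uhlenbeck and Moser \cite{moser}. Davison,
Dullin and Bolsinov \cite{DDB} examined the 3-ellipsoid whose two middle
semi-axes agree. They found that at fixed energy the regular values of the
energy momentum map form a punctured disc, and that the torus bundle over it has
monodromy in the sense of Duistermaat \cite{duistermaat}. The normal form of the
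monodromy matrix differs from the $3\times 3$ identity by one off-diagonal
entry, equal to $2$.

The proof in \cite{DDB} reduces by the rotational symmetry, separates the
variables, and writes the actions as hyperelliptic integrals of the third kind.
Their derivatives jump at zero angular momentum, and the jumps are found from
residues. The same paper indicates a second route, which determines the type of
the isolated singularity and the topology of its fibre, and then applies the
structure theorems of Matveev \cite{matveev} and Zung \cite{zung96,zung97}. We
know of no other proof for this system. Later general methods, surveyed in
\cite{MBE}, include rotation forms \cite{EGMS} and the localisation of monodromy
at the non-free orbits of a torus action \cite{EM}. They take the regular torus
bundle as given, and \cite{EM} would require a $T^2$ action here, whereas the
rotations supply only a circle. The related system on the round 3-sphere was
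treated by Nguyen, Dawson and Dullin \cite{NDD}, again by separation of
variables.

Here we write the torus bundle down directly. After a linear rescaling, position
and velocity become an orthonormal pair $(q,p)$. The polar angles in the
$(q_0,p_0)$ and $(q_3,p_3)$ planes turn out to be coordinates on every fibre
over the interior of the image, modulo rotations (lemma~\ref{lem:quadratic}).
The third angle is the argument of either of two complex Pl\"ucker coordinates
$u$ and $v$, and the monodromy is read off from the product $u\bar v$
(lemma~\ref{lem:uv} and theorem~\ref{thm:monodromy}). The only results quoted
are the involutivity of the classical integrals and the Liouville--Arnold
theorem. Both serve only to translate the computation into a statement about
actions.

The theorems below are those of \cite{DDB}, apart from the explicit
trivialisations; what is offered as new is the proof. The integral $G$, the
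relations \eqref{eq:relations}, and the elimination of the rotation invariants
by means of the constraints are also taken from \cite{DDB}, and are rederived
here. Pl\"ucker coordinates appear in this context in \cite{NDD}. Computing
monodromy by comparing two trivialisations is a standard device, see
\cite{cushman}, and $\dee\arg u$, $\dee\arg v$ play the part of the rotation
forms of \cite{EGMS}. The types of the critical points and the integral formulae
for the actions given in \cite{DDB} are not needed, and we do not reprove them.

\section{Ellipsoid with equal middle axes}

Fix $0<\alpha_0<\alpha_1=\alpha_2<\alpha_3$. The phase space of the geodesic
flow, without its zero section, is
\[
 M=\Big\{(x,y)\in\R^4\times\R^4:\ \sum\frac{x_i^2}{\alpha_i}=1,\quad
 \sum\frac{x_iy_i}{\alpha_i}=0,\quad y\neq0\Big\},
\]
with canonical one-form $\sum y_i\,\dee x_i$. Put $L_{in}=x_iy_n-x_ny_i$ and
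\begin{align*}
 H&=\frac12\sum y_i^2,\qquad J=L_{12},\qquad
 F_i=y_i^2+\sum_{s\neq i}\frac{L_{is}^2}{\alpha_i-\alpha_s}\quad(i=0,3),\\
 G&=y_1^2+y_2^2+\frac{L_{01}^2+L_{02}^2}{\alpha_1-\alpha_0}
   -\frac{L_{31}^2+L_{32}^2}{\alpha_3-\alpha_1}\,.
\end{align*}
The energy momentum map is $\EM=(H,J,G):M\to\R^3$, and its values are written
$(h,j,g)$. The function $J$ generates the rotations of the 12-plane.

For pairwise distinct $\alpha_i$ the formula for $F_i$ makes sense for all four
indices, and $F_0,\dots,F_3$ Poisson commute on $M$ and add up to $2H$
\cite{moser}. The terms in $L_{12}^2$ cancel from $F_1+F_2$, which tends to $G$
as $\alpha_2\to\alpha_1$. The bracket depends smoothly on the $\alpha_i$, so
$\{H,G\}=0$ in the limit. Both $H$ and $G$ are rotation invariant. Hence $H$,
$J$, $G$ are in involution.

Now set
\[
 k=\Big(\sum y_i^2/\alpha_i\Big)^{1/2},\qquad
 x_i=\sqrt{\alpha_i}\,q_i,\qquad y_i=k\sqrt{\alpha_i}\,p_i .
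\]
This identifies $M$ with the set of triples $(k,q,p)$ where $k>0$ and $q,p$ are
orthonormal in $\R^4$. The Pl\"ucker coordinates $\ell_{in}=q_ip_n-q_np_i$
satisfy $L_{in}=k\sqrt{\alpha_i\alpha_n}\,\ell_{in}$, and orthonormality gives
\begin{equation}\label{eq:lagrange}
 \sum_s\ell_{is}\ell_{ns}=q_iq_n+p_ip_n,\qquad \sum_{i<n}\ell_{in}^2=1 .
\end{equation}
In the 12-plane we use the complex variables $z=q_1+\imag q_2$,
$w=p_1+\imag p_2$ and
\[
 u=\ell_{01}+\imag\ell_{02}=q_0w-p_0z,\qquad
 v=\ell_{31}+\imag\ell_{32}=q_3w-p_3z .
\]
A rotation by $\theta$ multiplies all four by $e^{\imag\theta}$ and fixes $k$
and the components of index $0$ and $3$. For these components we use polar
coordinates,
\[
 q_i+\imag p_i=r_ie^{\imag\phi_i}\quad(i=0,3),\qquad \delta=\phi_0-\phi_3,\qquad
 \ell_{03}=-r_0r_3\sin\delta .
\]
Here $r_i\le1$, since $r_i$ is the length of the projection of a unit vector
onto the plane of $q$ and $p$. Substitution gives at once
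\begin{equation}\label{eq:JG}
 J=k\alpha_1\ell_{12},\qquad
 G=k^2\alpha_1\Big(|w|^2+\frac{\alpha_0}{\alpha_1-\alpha_0}|u|^2
   -\frac{\alpha_3}{\alpha_3-\alpha_1}|v|^2\Big).
\end{equation}
It is convenient to replace $F_i$ by $K_i=(\alpha_i-\alpha_1)F_i/\alpha_i^2$.

\begin{lemma}\label{lem:K}
For $\{i,n\}=\{0,3\}$ we have
\begin{equation}\label{eq:K}
 K_i=k^2\big(m_ir_i^2-\mu_ir_0^2r_3^2\sin^2\delta\big),
\end{equation}
where
\[
 m_i=\frac{\alpha_1}{\alpha_i}\cos^2\phi_i+\sin^2\phi_i,\qquad
 \mu_i=\frac{\alpha_1-\alpha_n}{\alpha_i-\alpha_n},\qquad 0<\mu_i<m_i .
\]
In particular $K_i\ge0$, with equality exactly when $r_i=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange}, $\ell_{i1}^2+\ell_{i2}^2=r_i^2-\ell_{03}^2$. Therefore
\[
 F_i=k^2\alpha_i\Big(p_i^2+\frac{\alpha_1(r_i^2-\ell_{03}^2)}{\alpha_i-\alpha_1}
 +\frac{\alpha_n\ell_{03}^2}{\alpha_i-\alpha_n}\Big)
 =\frac{k^2\alpha_i^2}{\alpha_i-\alpha_1}
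 \Big(\frac{\alpha_1}{\alpha_i}q_i^2+p_i^2-\mu_i\ell_{03}^2\Big),
\]
which is \eqref{eq:K}. Since $\alpha_1$ lies between $\alpha_0$ and $\alpha_3$
we have $0<\mu_i<1$. Also
$\alpha_1/\alpha_i-\mu_i=(\alpha_n/\alpha_i)(1-\mu_i)>0$, so $\mu_i<m_i$. The
last claim follows from $r_n\le1$.
\end{proof}

Collecting the coefficients of each $L_{in}^2$ and using \eqref{eq:lagrange} we
find
\begin{equation}\label{eq:relations}
\begin{aligned}
 &F_0+G+F_3=2H,\\
 &\frac{F_0}{\alpha_0}+\frac{G}{\alpha_1}+\frac{F_3}{\alpha_3}
 -\frac{J^2}{\alpha_1^2}
 =\sum\frac{y_i^2}{\alpha_i}-\sum_{i<n}\frac{L_{in}^2}{\alpha_i\alpha_n}=0 .
\end{aligned}
\end{equation}
Solving for $F_0$ and $F_3$ shows that $K_0$ and $K_3$ are positive constant
multiples of $g-g_-$ and $g_+-g$ respectively, where
\begin{equation}\label{eq:parabolas}
 g_-=\frac{2\alpha_1^2h-\alpha_3j^2}{\alpha_1(\alpha_1-\alpha_3)},\qquad
 g_+=\frac{2\alpha_1^2h-\alpha_0j^2}{\alpha_1(\alpha_1-\alpha_0)}\,.
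\end{equation}
The difference $g_+-g_-$ is a positive constant multiple of $2\alpha_1h-j^2$.
Thus $(K_0,K_3,j)$ are global coordinates on the target of $\EM$. Define
\[
 B=\{g_-<g<g_+\}=\{K_0>0,\ K_3>0\},\qquad R=B\setminus\{j=g=0\}.
\]
On $B$ we have $h>0$. For fixed $h$ it is a convex lens in the $(j,g)$ plane,
bounded by two parabolas and containing the origin. The lenses for different $h$
differ by a scaling. So $\pi_1(R)=\Z$, generated by a loop around the origin of
one lens. By lemma~\ref{lem:K}, $\EM^{-1}(B)$ is the set $r_0r_3\neq0$, on which
$\phi_0$ and $\phi_3$ are smooth angles.

\section{Reduction}

We first describe the orbits of the rotation group. Orthonormality of $q$ and
$p$, together with the definition of $\ell_{12}$, says precisely that
\begin{equation}\label{eq:gram}
 |z|^2=1-q_0^2-q_3^2,\quad |w|^2=1-p_0^2-p_3^2,\quad
 \bar zw=-q_0p_0-q_3p_3+\imag\ell_{12}.
\end{equation}
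A Hermitian $2\times2$ matrix has the form
$\big(\begin{smallmatrix}|z|^2&\bar zw\\ \bar wz&|w|^2\end{smallmatrix}\big)$ if
and only if its determinant is zero and its trace is non-negative, and it then
determines $(z,w)$ up to a common phase. For the entries \eqref{eq:gram} the
trace is $2-r_0^2-r_3^2$, and the determinant vanishes when
\begin{equation}\label{eq:det}
 \ell_{12}^2=(1-r_0^2)(1-r_3^2)-r_0^2r_3^2\cos^2\delta .
\end{equation}
Hence the rotation orbits in $\EM^{-1}(B)$ correspond bijectively to the
solutions $(k,r_0,r_3,\phi_0,\phi_3,\ell_{12})$ of \eqref{eq:det} with $k>0$ and
$0<r_0,r_3\le1$.

\begin{lemma}\label{lem:quadratic}
For each value $(h,j,g)\in B$ and each $(\phi_0,\phi_3)\in T^2$ there is exactly
one rotation orbit with this value and these angles. Its invariants $k$, $r_0$,
$r_3$, $\ell_{12}$ are smooth functions on $R\times T^2$.
\end{lemma}

\begin{proof}
We are given $K_0,K_3>0$, $j$ and the angles, and hence also $m_0$, $m_3$ and
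$\delta$. Put $\ell_{12}=j/(k\alpha_1)$, as \eqref{eq:JG} requires. It remains
to solve \eqref{eq:K} and \eqref{eq:det} for $k,r_0,r_3$. Replace $k$ by the
unknown $\rho=(kr_0r_3)^{-2}$, and define the affine functions
\[
 \beta_i(\rho)=\frac{\rho K_i+\mu_i\sin^2\delta}{m_i}-1\qquad(i=0,3).
\]
Multiply \eqref{eq:K} by $\rho$ and divide \eqref{eq:det} by $r_0^2r_3^2$. The
three equations become
\begin{gather*}
 r_3^{-2}=1+\beta_0(\rho),\qquad r_0^{-2}=1+\beta_3(\rho),\\
 P(\rho):=\beta_0(\rho)\beta_3(\rho)-\cos^2\delta-\rho j^2/\alpha_1^2=0 .
\end{gather*}
Both $\beta_i$ are strictly increasing, and they are negative at $\rho=0$
because $\mu_i<m_i$. Let $0<\rho_1\le\rho_2$ be their zeros. The conditions
$r_0,r_3\le1$ mean $\rho\ge\rho_2$. So the orbits we seek correspond to the
roots of $P$ in $[\rho_2,\infty)$.

The quadratic $P$ has positive leading coefficient, and $P\le0$ at $\rho_1$ and
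at $\rho_2$. Its roots are therefore real, with
\[
 \rho_-\le\rho_1\le\rho_2\le\rho_+ ,
\]
and $\rho_+$ gives an orbit. Suppose that $\rho_-\ge\rho_2$ as well. Then
$\beta_0$, $\beta_3$ and $P$ all vanish at $\rho_-$. This forces
$\cos\delta=j=0$, so $P=\beta_0\beta_3$ and $\rho_+=\rho_-$. Thus the orbit is
always unique. Moreover, in this exceptional case $r_0=r_3=1$, so $z=w=0$ by
\eqref{eq:gram} and $j=g=0$ by \eqref{eq:JG}. Over $R$ we therefore have
$\rho_-<\rho_+$. The simple root $\rho_+$ depends smoothly on the data, and so
do $r_0$, $r_3$, $k$ and $\ell_{12}$.
\end{proof}

\section{The Liouville foliation}

One more angle is needed to fix a point on a rotation orbit. The next lemma says
where $\arg u$ and $\arg v$ can be used, and how they are related.

\begin{lemma}\label{lem:uv}
On $\EM^{-1}(B)$ we have
\begin{equation}\label{eq:uv}
 u\bar v=r_0r_3\,(\cos\delta+\imag\,\ell_{12}\sin\delta).
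\end{equation}
If $u=0$ then $J=0$ and $G\le0$. If $v=0$ then $J=0$ and $G\ge0$. In either case
$G=0$ only if $u=v=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange} the real part of $u\bar v$ is
$q_0q_3+p_0p_3=r_0r_3\cos\delta$. The imaginary part is
$\ell_{01}\ell_{23}-\ell_{02}\ell_{13}$, which equals $-\ell_{03}\ell_{12}$ by
the Pl\"ucker relation. This proves \eqref{eq:uv}.

Since $r_0r_3\ne0$, either of the equations $u=0$ and $v=0$ makes $z$ and $w$
linearly dependent over $\R$. Then $\ell_{12}=0$ and $J=0$. If $v=0$,
\eqref{eq:JG} shows that $G\ge0$, with equality only if $u=0$. If $u=0$, we add
the cases $i=n=1$ and $i=n=2$ of \eqref{eq:lagrange} and get
$|z|^2+|w|^2=|v|^2$. Since $\alpha_3/(\alpha_3-\alpha_1)>1$, \eqref{eq:JG} now
shows that $G\le0$, with equality only if $v=0$.
\end{proof}

Accordingly we cover $R$ by the two slit domains
\[
 R_+=B\setminus\{j=0,\ g\le0\},\qquad R_-=B\setminus\{j=0,\ g\ge0\}.
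\]

\begin{theorem}\label{thm:charts}
The image of $\EM$ at energy $h>0$ is the closed lens $g_-\le g\le g_+$. Its
critical values are the boundary points and the origin. The maps
\begin{align*}
 (\EM,\arg u,\phi_0,\delta)&:\ \EM^{-1}(R_+)\to R_+\times T^3,\\
 (\EM,\arg v,\phi_0,\delta)&:\ \EM^{-1}(R_-)\to R_-\times T^3
\end{align*}
are diffeomorphisms. In particular each fibre over $R$ is a single 3-torus.
\end{theorem}

\begin{proof}
Over $R_+$ we have $u\neq0$ by lemma~\ref{lem:uv}. So the first map is smooth,
and each rotation orbit has exactly one point with a given $\arg u$. By
lemma~\ref{lem:quadratic} the map is bijective, and $k,q_0,p_0,q_3,p_3,\ell_{12}$
are smooth functions on $R_+\times T^3$. The same then holds for the quantities
\eqref{eq:gram}, for $|u|=(r_0^2-\ell_{03}^2)^{1/2}>0$, for $u$, and finally for
\[
 z=\frac{q_0\,\bar wz-p_0|z|^2}{\bar u},\qquad
 w=\frac{q_0|w|^2-p_0\,\bar zw}{\bar u}\,.
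\]
Hence the inverse is smooth. The second map is treated in the same way, with $v$
and the index $3$ in place of $u$ and the index $0$. It follows that all values
in $R$ are regular.

The image of the energy surface is compact. It contains the open lens by
lemma~\ref{lem:quadratic}, and lies in the closed lens by lemma~\ref{lem:K}.
Over the boundary one of the $K_i$ takes its minimum $0$, so that $\dee K_i=0$.
The points with $z=w=0$ lie over the origin and have $\dee J=0$. These values
are therefore critical.
\end{proof}

The singular fibre plays no part in our computation of the monodromy, but it can
now be identified in a few lines.

\begin{corollary}\label{cor:pinched}
The fibre over $(h,0,0)$ is homeomorphic to the product of a circle and a doubly
pinched torus.
\end{corollary}

\begin{proof}
On this fibre $u\bar v=r_0r_3\cos\delta$, and $u=0$ if and only if $v=0$, by
lemma~\ref{lem:uv}. So $u$ vanishes exactly where $\cos\delta=0$. There $z=w=0$,
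since $|z|^2+|w|^2=|u|^2+|v|^2$ when $\ell_{12}=0$, and the rotation orbit is a
point. Put $\zeta=|\cos\delta|\,u/|u|$, and $\zeta=0$ where $u=0$. By
lemma~\ref{lem:quadratic}, $(\phi_0,\delta,\zeta)$ is a continuous bijection
from the compact fibre onto
$S^1\times\{(\delta,\zeta)\in S^1\times\C:|\zeta|=|\cos\delta|\}$.
\end{proof}

\section{Actions and Monodromy}

Let $C_1^\pm,C_2^\pm,C_3^\pm$ be the homology classes of the three coordinate
circles of the trivialisation over $R_\pm$, in the order of
theorem~\ref{thm:charts}. They form a basis of the first integer homology of
each fibre, and the basis varies continuously over $R_\pm$. By the
Liouville--Arnold theorem \cite{arnold}, the integrals of the canonical one-form
over such a basis are smooth action variables,
\[
 I_s^\pm=\frac1{2\pi}\oint_{C_s^\pm}\sum y_i\,\dee x_i,\qquad s=1,2,3 .
\]
The cycle $C_1^\pm$ is a rotation orbit, so $I_1^\pm=J$.

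The overlap $R_+\cap R_-$ consists of the two halves $j>0$ and $j<0$ of $B$. On
a torus over it put $\eps=\sgn j$, which is also the sign of $\ell_{12}$. Then
\eqref{eq:uv} gives
\[
 \mathrm{Re}\,\big(u\bar v\,e^{-\imag\eps\delta}\big)
 =r_0r_3\big(\cos^2\delta+|\ell_{12}|\sin^2\delta\big)>0 .
\]
So $\arg u-\arg v-\eps\delta$ has winding number zero along every closed curve
in the torus. Along $C_1^+$, $C_2^+$, $C_3^+$ the winding numbers of $\arg v$
are therefore $1$, $0$, $-\eps$. The other two angles are common to both
trivialisations, and hence
\begin{equation}\label{eq:transition}
 C_1^+=C_1^-,\qquad C_2^+=C_2^-,\qquad C_3^+=C_3^--\eps\,C_1^- .
\end{equation}

\begin{theorem} {\em Monodromy} \label{thm:monodromy}
Let $0<\alpha_0<\alpha_1=\alpha_2<\alpha_3$. Transport once counterclockwise
around the origin of the $(j,g)$ plane, at any energy $h>0$, takes the column of
cycles $C^+=(C_1^+,C_2^+,C_3^+)^t$ to $NC^+$ and the column of actions $I^+$ to
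$NI^+$, where
\[
 N=\begin{pmatrix}1&0&0\\0&1&0\\2&0&1\end{pmatrix}.
\]
The geodesic flow has no single valued smooth system of action variables over
its set $R$ of regular values, and this monodromy is the only obstruction to
their existence.
\end{theorem}

\begin{proof}
By \eqref{eq:transition} the first two cycles are defined over all of $R$, so
they return unchanged. We drop their superscripts. Start at a value with $j>0$
and carry $C_3^+$ through $g>0$, inside $R_+$, to a value with $j<0$. There
$\eps=-1$ and $C_3^+=C_3^-+C_1$. Carry this class back through $g<0$, inside
$R_-$. At the starting point $\eps=1$ and $C_3^-=C_3^++C_1$. The cycle therefore
returns as $C_3^++2C_1$. This gives $N$, and integrating the canonical one-form
gives the same rule for the actions.

If a global smooth system of actions existed, the orbits of its three
$2\pi$-periodic flows would form a homology basis varying continuously over $R$.
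That contradicts $N\neq\mathrm{Id}$. Conversely, over any open subset or
covering of $R$ on which the monodromy is trivial, the basis of cycles continues
in a single valued way, and so do the smooth actions.
\end{proof}

This is the normal form obtained in \cite{DDB}. It does not depend on the
direction of the loop, since $\mathrm{diag}(1,-1,-1)$ conjugates $N$ to
$N^{-1}$. In terms of actions, \eqref{eq:transition} says that $J$ and $I_2$ are
globally smooth over $R$, while $I_3^--I_3^+=|J|$. The entry $2$ is the jump in
the slope of $|J|$. It equals the number of pinches in
corollary~\ref{cor:pinched}, in agreement with the theory of focus-focus
singularities \cite{matveev,zung97}.

\end{document}
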